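\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\crank}{crank}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\title[A product formula for cranks]{A product formula for the cranks of partitions of $5n+4$, and what Stanton's quotients count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramanujan expressed the generating function of $p(5n+4)$ as a single infinite product. We show that this remains possible when every partition is weighted by $\z^{\crank}$, where $\z$ is a free variable. Ramanujan's identity, Garvan's theorems on the crank modulo $5$ and $10$, and an identity of Choi, Kang, and Lovejoy are specializations of the resulting formula. Stanton conjectured, and Bringmann, Gomez, Rolen, and Tripp proved, that certain cyclotomic quotients of crank polynomials have non-negative coefficients. The question behind the conjecture, namely what these coefficients count, was left open. We answer it for both crank quotients attached to the prime $5$, and the answer explains why Stanton had to alter the crank of exactly two partitions. We also construct infinite families of cranks for colored partitions for which Stanton's positivity holds in every degree, with no modification.
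\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Ramanujan's identity and the crank}
Denote by $p(n)$ the number of partitions of $n\in\N_0$. We write $(a;q)_\infty:=\prod_{j\ge0}(1-aq^j)$ and $(a_1,\dots,a_r;q)_\infty:=\prod_i(a_i;q)_\infty$, and an argument $\z^{\pm c}q$ stands for the two arguments $\z^cq$ and $\z^{-c}q$. Ramanujan \cite{Ramanujan} found the identity
\begin{equation}\label{Eqn: Ramanujan}
	\sum_{n=0}^\infty p(5n+4)q^n=5\,\frac{(q^5;q^5)_\infty^5}{(q;q)_\infty^6},
\end{equation}
from which his congruence modulo $5$ can be read off. Dyson \cite{Dyson} proposed to explain this congruence, and its companions modulo $7$ and $11$, by statistics on partitions. His rank does so for $5$ and $7$ \cite{ASD}, and the crank of Andrews and Garvan \cite{AG,Garvan88} does so for all three primes. If a partition has no ones, then its \emph{crank} is its largest part. If it has $\omega>0$ ones, then its crank is the number of parts exceeding $\omega$, minus $\omega$. The \emph{crank polynomials} are defined by
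\begin{equation}\label{Eqn: crank}
	\mathcal C(\z;q):=\frac{(q;q)_\infty}{(\z^{\pm1}q;q)_\infty}=:\sum_{n=0}^\infty\crank_n(\z)q^n.
\end{equation}
By \cite{AG}, for $n\neq1$ the coefficient of $\z^m$ in $\crank_n(\z)$ is the number $M(m,n)$ of partitions of $n$ with crank $m$.

The known dissections of \eqref{Eqn: crank} concern special roots of unity $\z$. For instance, $\crank_{5n+4}(\z)$ vanishes at the primitive fifth and tenth roots of unity by work of Garvan \cite{Garvan88,Garvan90}, and its values at $\z=-1$ have a product generating function by work of Choi, Kang, and Lovejoy \cite{CKL}. The polynomials themselves already interested Ramanujan, who factored the first of them in his lost notebook (see \cite{BCCL}).

\subsection{Stanton's quotients}
For odd $d\in\N$, let
\[
	\chi_d(\z):=\sum_{|j|\le\frac{d-1}2}\z^j.
\]
For an odd prime $\ell$, this is the $\ell$-th cyclotomic polynomial, shifted so as to be invariant under $\z\mapsto\z^{-1}$. A statistic is equidistributed modulo $\ell$ exactly when its generating polynomial is divisible by $\chi_\ell(\z)$.

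Stanton \cite{Stanton} suggested that the quotients should count something. For the crank and the prime $5$, he set
\begin{equation}\label{Eqn: modified}
	\crank^*_{5,n}(\z):=\crank_{5n+4}(\z)+\z^{5n-1}-\z^{5n+4}+\z^{1-5n}-\z^{-5n-4},
\end{equation}
which moves the cranks of the two partitions $5n+4$ and $1+\dots+1$ by five. He conjectured that
\begin{equation}\label{Eqn: quotients}
	\frac{\crank_{5n+4}(\z)}{\chi_5(\z^2)}\qquad\text{and}\qquad\frac{\crank^*_{5,n}(\z)}{\chi_5(\z)}
\end{equation}
have non-negative coefficients. He made conjectures of the second type also for the crank modulo $7$ and $11$, and for the rank modulo $5$ and $7$.

All of these conjectures are now theorems. Bringmann, Gomez, Rolen, and Tripp \cite{BGRT} deduced the crank cases from the unimodality theorem of Ji and Zang \cite{JZ} and a finite computation. Bringmann, Man, and Rolen \cite{BMR} settled the rank cases with the Circle Method. The underlying inequalities have since been sharpened to log-concavity \cite{MS,MSZ}. These arguments determine the signs of the coefficients without identifying them, and both \cite[Section 4.2]{BGRT} and \cite[Question 1]{BMR} ask for their combinatorial meaning. The closest result known to us concerns a different statistic, the five-core crank of \cite{GKS}, for which Xiong \cite{Xiong} gave a positive lattice expansion of the corresponding quotient.

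\subsection{Results}
Our main theorem says that \eqref{Eqn: Ramanujan} is one member of a continuous family of product formulas, in which the factor $5$ becomes Stanton's divisor $\chi_5(\z^2)$.

\begin{Thm}\label{Thm: product}
	In $\Z[\z,\z^{-1}][[q]]$, we have
	\begin{equation}\label{Eqn: main}
		\sum_{n=0}^\infty\crank_{5n+4}(\z)q^n=\left(\z^4+\z^2+1+\z^{-2}+\z^{-4}\right)\frac{\left(q^5,\z^{\pm5}q^5,\z^{\pm10}q^5;q^5\right)_\infty}{\left(\z^{\pm1}q,\z^{\pm2}q,\z^{\pm5}q;q\right)_\infty}.
	\end{equation}
\end{Thm}

\begin{remarks*}\leavevmode
	\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
		\item At $\z=1$ we recover \eqref{Eqn: Ramanujan}, at $\z=-1$ the identity of \cite{CKL}, and at the remaining tenth roots of unity the theorems of Garvan mentioned above. None of these results is used in the proof.
		\item The crank generating function reappears in its own dissection. Indeed, the right-hand side of \eqref{Eqn: main} equals
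		\[
			\chi_5\left(\z^2\right)\mathcal C\left(\z^5;q\right)\prod_{j=-2}^2\frac{(\z^{5j}q^5;q^5)_\infty}{(\z^jq;q)_\infty}.
		\]
	\end{enumerate}
\end{remarks*}

Theorem~\ref{Thm: product} tells us what the first quotient in \eqref{Eqn: quotients} counts.

\begin{defn*}
	Consider partitions whose parts come in the six colors $\pm1,\pm2,\pm5$. Such a partition is \emph{admissible} if
	\begin{enumerate}[leftmargin=*,label=\textnormal{(\roman*)}]
		\item within each of the colors $\pm1,\pm2$, no part occurs more than four times, and
		\item there is no $a\in\N$ such that $a$ occurs in color $5$ and $4a$ occurs in color $-5$.
	\end{enumerate}
	Its \emph{weight} is the sum of the colors of its parts. We let $V(m,n)$ be the number of admissible partitions of $n$ with weight $m$.
\end{defn*}

\begin{Thm}\label{Thm: first quotient}
	For $n\in\N_0$, we have
	\[
		\frac{\crank_{5n+4}(\z)}{\chi_5(\z^2)}=\sum_{m\in\Z}V(m,n)\z^m,\qquad\text{that is,}\qquad M(m,5n+4)=\sum_{j=-2}^2V(m+2j,n).
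	\]
	Moreover, $V(m,n)>0$ if and only if $|m|\le5n$, $|m|\notin\{5n-1,5n-2\}$, and $(m,n)\ne(0,1)$.
\end{Thm}

The last assertion accounts for all of the interior zeros that were observed numerically in \cite{BGRT}.

The second quotient requires more notation. Put $T(x):=1+x+x^2+x^3+x^4$ and $\Psi(\z):=\z^2-\z+1-\z^{-1}+\z^{-2}$, and define Laurent polynomials $u_d$ and $v_d$ by
\begin{equation}\label{Eqn: u and v}
	\frac{T(\z^2x)T(\z^{-2}x)}{(1-\z x)(1-\z^{-1}x)}=:\sum_{d=0}^\infty u_d(\z)x^d,\qquad v_d(\z):=\Psi(\z)u_d(\z).
\end{equation}
The $u_d$ visibly have non-negative coefficients. So do the $v_d$ for $d\ge1$, by Lemma~\ref{Lem: blocks}. For a partition $\lambda$, we write $|\lambda|$ for its size, $\#\lambda$ for its number of parts, $s(\lambda)$ for its smallest part, and $m_i(\lambda)$ for the multiplicity of $i$. We set
\[
	S(\z;q):=\sum_{\#\lambda\ge2}q^{|\lambda|}\,v_{m_{s(\lambda)}(\lambda)}(\z)\prod_{i>s(\lambda)}u_{m_i(\lambda)}(\z).
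\]

\begin{defn*}
	We introduce three sets, each equipped with a size and a weight.
	\begin{enumerate}[leftmargin=*,label=\textnormal{(\arabic*)}]
		\item The set $\mathcal K$ consists of the pairs $(\alpha,\beta)$ of partitions into parts not divisible by $5$ for which there are no parts $a$ of $\alpha$ and $b$ of $\beta$ with $(a,b)=(5j+2,5j+3)$ or $(a,b)=(5j+4,5j+6)$, $j\in\N_0$. The size is $|\alpha|+|\beta|$ and the weight is $\#\alpha-\#\beta$.
		\item The set $\mathcal K^+$ is obtained from $\mathcal K$ by omitting the pairs $(1^n,\emptyset)$, $n\in\N_0$. Here $1^n$ is the partition into $n$ ones.
		\item The set $\mathcal L$ is the disjoint union of two sets of triples $(\alpha,\beta,i)$ with $(\alpha,\beta)\in\mathcal K$ and $i\in\N$. The size of a triple is $|\alpha|+|\beta|+i$. The first set consists of the triples for which $\beta$ has a part exceeding $i$ or $(\alpha,\beta\cup\{i\})\notin\mathcal K$, and they have weight $\#\alpha-\#\beta-1$. The second set consists of all triples except those for which $\beta=\emptyset$, $5\nmid i+1$, and $\alpha$ contains a one and has no part exceeding $i+1$. They have weight $\#\alpha-\#\beta$.
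	\end{enumerate}
	We let $K(w;q)$, $K^+(w;q)$, and $L(w;q)$ be the sums of $w^{\mathrm{weight}}q^{\mathrm{size}}$ over $\mathcal K$, $\mathcal K^+$, and $\mathcal L$.
\end{defn*}

\begin{Thm}\label{Thm: second quotient}
	We have the subtraction-free expansion
	\[
		\sum_{n=0}^\infty\frac{\crank^*_{5,n}(\z)}{\chi_5(\z)}q^n=\left(1+S(\z;q)\right)K\left(\z^5;q\right)+\sum_{\varepsilon=\pm1}\left(\z^{2\varepsilon}K^+\left(\z^{5\varepsilon};q\right)+\z^{\varepsilon}L\left(\z^{5\varepsilon};q\right)\right).
	\]
\end{Thm}

In the proof, the negative terms are cancelled by an explicit injection. It fails to be defined at exactly one object of each size, once for each sign $\varepsilon$, and these two failures are exactly compensated by Stanton's correction \eqref{Eqn: modified}. Neither unimodality nor a computer check is needed.

Finally, we turn to $k$-colored partitions, whose number we denote by $p_k(n)$. Let $\ell\ge5$ be prime and let $k+h=\ell t$ with $t\in\N$, where
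\begin{equation}\label{Eqn: h and ell}
	h\in\{4,8,14\}\text{ and }\ell\equiv2\ (\mathrm{mod}\ 3),\qquad\text{or}\qquad h\in\{6,10\}\text{ and }\ell\equiv3\ (\mathrm{mod}\ 4).
\end{equation}
Then $\ell\mid p_k(N)$ whenever $24N\equiv k\pmod\ell$ \cite{Boylan,LW}. Cranks that explain these congruences were constructed in \cite{RTW} and \cite{BGRT}, and in \cite{BGRT} positivity of their quotients, for $N$ beyond a threshold, was derived from a unimodality conjecture. For $t\ge4$, we choose the crank so that unimodality is automatic. Assign to the $k$ colors integers $c_1,\dots,c_k$ satisfying
\begin{equation}\label{Eqn: colors}
	\z^{c_1}+\dots+\z^{c_k}=\chi_{2\ell-3}(\z)+\chi_{2\ell-h+3}(\z)+(t-4)\chi_\ell(\z),
\end{equation}
and let the crank of a colored partition be the sum of these integers over its parts. The corresponding polynomials $F_N$ are given by
\[
	\sum_{N=0}^\infty F_N(\z)q^N:=\prod_{i=1}^k\frac1{(\z^{c_i}q;q)_\infty}.
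\]
Let $U$ be the direct sum of the irreducible representations of $\mathfrak{sl}_2(\C)$ of dimensions $2\ell-3$, $2\ell-h+3$, and ($t-4$ times) $\ell$. Let $\mathcal F_N$ be the part of degree $N$ in the symmetric algebra $\Sym(U\otimes x\C[x])$, where $U\otimes x^a$ has degree $a$.

\begin{Thm}\label{Thm: colored}
	Assume that \eqref{Eqn: h and ell} holds, that $(h,\ell)\neq(14,5)$, and that $t\ge4$. For every $N\in\N_0$ with $24N\equiv k\pmod\ell$, the quotient $F_N(\z)/\chi_\ell(\z)$ is a Laurent polynomial with non-negative coefficients. Its coefficient of $\z^m$ is the number of irreducible summands of $\mathcal F_N$ whose dimension lies in $\{2|m|+\ell,\ 2|m|+3\ell,\ 2|m|+5\ell,\dots\}$.
\end{Thm}

\begin{rmk*}
	We do not answer the question of \cite{BGRT,BMR} in full. We give no interpretation of Stanton's quotients for the crank modulo $7$ and $11$ or for the rank, and our proof of Theorem~\ref{Thm: product} is not bijective. Note also that the crank in Theorem~\ref{Thm: colored}, unlike those of \cite{BGRT}, depends on $\ell$ as well as on $k$.
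\end{rmk*}

Section~\ref{Section: prelim} collects the facts about theta functions that we need, together with two auxiliary lemmas. The four theorems are proved in Section~\ref{Section: proofs}. Section~\ref{Section: examples} contains examples and open questions.

\section{Preliminaries}\label{Section: prelim}

For $0<|q|<1$ and $x\in\C^\times$, define
\[
	j(x;q):=(x,q/x,q;q)_\infty.
\]
As a function of $x$, this is holomorphic on $\C^\times$. Its zeros are the points of $q^{\Z}$, and they are simple. The following identities, in which $m\in\Z$, are immediate from the product:
\begin{gather}
	j(q^mx;q)=(-1)^mx^{-m}q^{-\frac{m(m-1)}2}j(x;q),\qquad j(q/x;q)=j(x;q),\label{Eqn: shift}\\
	\lim_{x\to1}\frac{j(x;q)}{1-x}=(q;q)_\infty^3,\label{Eqn: derivative}\\
	j\left(q;q^5\right)j\left(q^2;q^5\right)=j\left(q^2;q^5\right)j\left(q^4;q^5\right)=(q;q)_\infty\left(q^5;q^5\right)_\infty.\label{Eqn: five}
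\end{gather}
Identity \eqref{Eqn: five} holds because $\pm1,\pm2$ are the non-zero residues modulo $5$. It is the reason for the special role of this prime.

We prove Theorem~\ref{Thm: product} by comparing the poles of two functions that satisfy the same functional equation. This is a classical method, which Atkin and Swinnerton-Dyer \cite{ASD} used in their work on the rank. We need it in the following form.

\begin{Lemma}\label{Lem: Liouville}
	Let $0<|q|<1$. If $E$ is holomorphic on $\C^\times$ and $E(q\z)=q^2\z^4E(\z)$, then $E=0$.
\end{Lemma}

\begin{proof}
	Write $E(\z)=\sum_{m\in\Z}e_m\z^m$. The functional equation gives $e_m=q^{2-m}e_{m-4}$, so $e_{m+4r}=q^{-mr-2r^2}e_m$ for $r\in\N$. Since the series converges at $\z=1$, the left-hand side tends to $0$ as $r\to\infty$. This forces $e_m=0$.
\end{proof}

The next lemma is used for Theorem~\ref{Thm: second quotient}.

\begin{Lemma}\label{Lem: blocks}
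	For $d\ge1$, the Laurent polynomial $v_d$ defined in \eqref{Eqn: u and v} has non-negative coefficients. Moreover, $v_1(\z)=\z^4+\z+\z^{-1}+\z^{-4}$.
\end{Lemma}

\begin{proof}
	The coefficient of $x^d$ in $T(\z^2x)/(1-\z x)$ is $\z^d(1+\z+\dots+\z^{\min(d,4)})$. This series therefore equals $A+B$, where
	\begin{align*}
		A&:=1+\left(\z^2+\z^3+\z^4\right)x^2,\\
		B&:=(1+\z)\left(\z x+\left(\z^3+\z^5\right)x^3\right)+\frac{T(\z)\z^4x^4}{1-\z x}.
	\end{align*}
	Since $\Psi(\z)(1+\z)=\z^3+\z^{-2}$ and $\Psi(\z)T(\z)=\z^{-2}T(\z^2)$, the series $\Psi B$ has non-negative coefficients. So does $\Psi\overline B$, where the bar denotes the substitution $\z\mapsto\z^{-1}$. Now
	\[
		\sum_{d=0}^\infty v_d(\z)x^d=\Psi A\overline A+(\Psi B)\left(\overline A+\overline B\right)+\left(\Psi\overline B\right)A,
	\]
	and $A\overline A$ involves only $x^0$, $x^2$, and $x^4$. This proves the claim for $d\notin\{2,4\}$. It also holds for $d=4$, because the coefficient of $x^4$ in $\Psi A\overline A$ is
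	\[
		\Psi(\z)\left(\z+1+\z^{-1}\right)^2=\z^4+\z^3+2\z^2+1+2\z^{-2}+\z^{-3}+\z^{-4}.
	\]
	Finally, $u_1=\chi_5-1$ and $u_2=\chi_9+1$. Multiplying out gives the stated value of $v_1$, as well as
	\[
		v_2(\z)=\z^6+\z^4+2\z^2+2+2\z^{-2}+\z^{-4}+\z^{-6}.\qedhere
	\]
\end{proof}

For Theorem~\ref{Thm: colored}, we follow \cite{RTW} in deriving divisibility from the Macdonald identities. Let $R$ be an irreducible reduced root system of rank $2$ whose long roots have squared length $2$. Let $W$ be its Weyl group, $\rho$ the half-sum of its positive roots, $g$ its dual Coxeter number, and $\Lambda$ the lattice generated by its long roots.

\begin{Thm}[\cite{Macdonald}; see also {\cite[Section 12.1]{Kac}}]\label{Thm: Macdonald}
	With $h:=\#R+2$, we have $\frac{|\rho|^2}{2g}=\frac h{24}$ and
	\[
		(q;q)_\infty^2\prod_{\alpha>0}\left(1-e^{-\alpha}\right)\prod_{\alpha\in R}\left(e^\alpha q;q\right)_\infty=\sum_{\lambda\in\rho+g\Lambda}q^{\frac{|\lambda|^2}{2g}-\frac h{24}}\sum_{\sigma\in W}\sgn(\sigma)e^{\sigma\lambda-\rho}.
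	\]
\end{Thm}

For odd $d\in\N$, set $E_d(\z):=\prod_{|i|\le\frac{d-1}2}(\z^iq;q)_\infty$.

\begin{Lemma}\label{Lem: vanishing}
	Let $\ell\ge5$ be prime, assume that \eqref{Eqn: h and ell} holds with $(h,\ell)\ne(14,5)$, and let $\xi$ be a primitive $\ell$-th root of unity. If $\ell\mid24N+h$, then the coefficient of $q^N$ in $E_3(\xi)E_{h-3}(\xi)$ vanishes.
\end{Lemma}

\begin{proof}
	We use that $-3$ is a non-residue modulo $\ell$ if $\ell\equiv2\pmod3$, and that $-1$ is a non-residue if $\ell\equiv3\pmod4$.

	First let $h\in\{4,6\}$. By the pentagonal number theorem and the triple product identity,
	\[
		E_1(\z)=\sum_{a\in\Z}(-1)^aq^{\frac{a(3a+1)}2},\qquad E_3(\z)=\sum_{b=0}^\infty(-1)^b\chi_{2b+1}(\z)q^{\frac{b(b+1)}2}.
	\]
	The terms that contribute to $q^N$ satisfy $24N+4=(6a+1)^2+3(2b+1)^2$ if $h=4$, and $24N+6=3(2b'+1)^2+3(2b+1)^2$ if $h=6$. In either case $\ell\mid2b+1$, so that $\chi_{2b+1}(\xi)=0$.

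	For $h=8,10,14$, we apply Theorem~\ref{Thm: Macdonald} to $R=A_2,B_2,G_2$. Let $P$ and $Q$ be the weight and root lattices, and let $\lambda\in P$ have coordinates $(x,y)$ with respect to the fundamental weights, suitably ordered. The relevant data are as follows.
	\[
		\renewcommand{\arraystretch}{1.2}
		\begin{array}{c|c|c|c|c}
			R&h&g&\text{heights of the positive roots}&12|\lambda|^2/g\\\hline
			A_2&8&3&1,1,2&\frac83(x^2+xy+y^2)\\
			B_2&10&3&1,1,2,3&2(2x^2+2xy+y^2)\\
			G_2&14&4&1,1,2,3,4,5&2(x^2+3xy+3y^2)
		\end{array}
	\]
	We specialize $e^\gamma\mapsto\xi^{\height(\gamma)}$ for $\gamma\in Q$. No height in the table is divisible by $\ell$, so the left-hand side of Macdonald's identity becomes a non-zero constant times $E_3(\xi)E_{h-3}(\xi)$.

	If $\lambda$ contributes to $q^N$ on the right-hand side, then $12|\lambda|^2/g=24N+h$ is divisible by $\ell$. The forms in parentheses have discriminants $-3$, $-4$, and $-3$, so $\lambda\in\ell P$. It follows that $\sigma\lambda-\lambda\in\ell Q$ for all $\sigma\in W$. Hence $\xi^{\height(\sigma\lambda-\rho)}$ is independent of $\sigma$, and the inner sum vanishes.
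\end{proof}

\section{Proof of the main results}\label{Section: proofs}

Throughout this section, we write
\[
	G(\z;q):=\frac{\left(q^5,\z^{\pm5}q^5,\z^{\pm10}q^5;q^5\right)_\infty}{\left(\z^{\pm1}q,\z^{\pm2}q,\z^{\pm5}q;q\right)_\infty}.
\]

\subsection{Proof of Theorem~\ref{Thm: product}}

\begin{proof}
	Fix $q$ with $0<|q|<1$, and define two meromorphic functions on $\C^\times$ by
	\begin{align*}
		f_1(\z)&:=\frac15\sum_{y^5=q}y^{-4}\,\frac{(y;y)_\infty^2}{j(\z;y)},\\
		f_2(\z)&:=\z^{-4}\,\frac{(q;q)_\infty^3}{(q^5;q^5)_\infty}\cdot\frac{j(\z^5;q^5)\,j(\z^{10};q^5)}{j(\z;q)\,j(\z^2;q)\,j(\z^5;q)}.
	\end{align*}
	By \eqref{Eqn: crank}, we have $\mathcal C(\z;y)=(1-\z)(y;y)_\infty^2/j(\z;y)$. Averaging over the five values of $y$ therefore gives, for $|\z|=1$,
	\[
		(1-\z)f_1(\z)=\sum_{n=0}^\infty\crank_{5n+4}(\z)q^n.
	\]
	On the other hand, since $j(x;q)=(1-x)(x^{\pm1}q,q;q)_\infty$, we have
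	\[
		(1-\z)f_2(\z)=\z^{-4}\,\frac{1-\z^{10}}{1-\z^2}\,G(\z;q)=\chi_5\left(\z^2\right)G(\z;q).
	\]
	It thus suffices to prove that $f_1=f_2$.

	\medskip\noindent\emph{Functional equations.} Both $\mathcal C(\z;y)$ and $\chi_5(\z^2)G(\z;q)$ are invariant under $\z\mapsto\z^{-1}$. Hence, for $i\in\{1,2\}$,
	\begin{equation}\label{Eqn: inversion}
		f_i\left(\z^{-1}\right)=-\z f_i(\z).
	\end{equation}
	We claim that also
	\begin{equation}\label{Eqn: period}
		f_i(q\z)=-q^2\z^5f_i(\z).
	\end{equation}
	For $f_1$, this holds because $j(y^5\z;y)=-\z^{-5}y^{-10}j(\z;y)$ by \eqref{Eqn: shift}. For $f_2$, we apply \eqref{Eqn: shift} to each of the five theta functions. Replacing $\z$ by $q\z$ multiplies $f_2$ by
	\[
		q^{-4}\,\frac{\left(-\z^{-5}\right)\left(\z^{-20}q^{-5}\right)}{\left(-\z^{-1}\right)\left(\z^{-4}q^{-1}\right)\left(-\z^{-25}q^{-10}\right)}=-q^2\z^5.
	\]

	\medskip\noindent\emph{Poles.} Let $\Sigma$ be the set of $\z$ such that $\z^5=q^m$ for some integer $m$ with $5\nmid m$. For such $m$, the map $y\mapsto y^m$ is a bijection from the fifth roots of $q$ to the fifth roots of $q^m$. Each point of $\Sigma$ thus equals $y^m$ for a unique pair $(y,m)$ with $y^5=q$ and $m\in\Z$. It follows that $f_1$ has at most simple poles, that they lie in $\Sigma\cup q^\Z$, and that only one of its five summands is singular at a given point of $\Sigma$.

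	The poles of $f_2$ are also at most simple and lie in $\Sigma\cup q^\Z$. Indeed, $j(\z^{10};q^5)/j(\z^2;q)$ is holomorphic on $\C^\times$, because $\z^2\in q^\Z$ implies $\z^{10}\in q^{5\Z}$. The factor $j(\z^5;q^5)/j(\z^5;q)$ has simple poles exactly on $\Sigma$, and $1/j(\z;q)$ has simple poles exactly on $q^\Z$, which is disjoint from $\Sigma$.

	\medskip\noindent\emph{Residues.} Let $y^5=q$ and $m\in\{1,2\}$. By \eqref{Eqn: shift} and \eqref{Eqn: derivative},
	\begin{equation}\label{Eqn: residue one}
		\lim_{x\to1}(1-x)f_1(y^mx)=\frac{(-1)^m\,y^{\frac{m(m-1)}2-4}}{5\,(y;y)_\infty}.
	\end{equation}
	The same identities give
	\[
		\lim_{x\to1}\frac{1-x}{j(q^mx^5;q)}=\frac{(-1)^mq^{\frac{m(m-1)}2}}{5\,(q;q)_\infty^3}.
	\]
	The other four theta functions in $f_2$ are evaluated by using \eqref{Eqn: five} twice, once as it stands and once with $y$ in place of $q$:
	\[
		\frac{j(q^m;q^5)\,j(q^{2m};q^5)}{j(y^m;y^5)\,j(y^{2m};y^5)}=\frac{(q;q)_\infty(q^5;q^5)_\infty}{(y;y)_\infty(q;q)_\infty}=\frac{(q^5;q^5)_\infty}{(y;y)_\infty}.
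	\]
	Consequently,
	\begin{equation}\label{Eqn: residue two}
		\lim_{x\to1}(1-x)f_2(y^mx)=\frac{(-1)^m\,y^{\frac{5m(m-1)}2-4m}}{5\,(y;y)_\infty}.
	\end{equation}
	In both \eqref{Eqn: residue one} and \eqref{Eqn: residue two}, the exponent of $y$ is $-4$ for $m=1$ and $-3$ for $m=2$. The two limits therefore agree.

	\medskip\noindent\emph{Conclusion.} We have shown that $f_1-f_2$ is holomorphic at $y$ and $y^2$ for every fifth root $y$ of $q$. By \eqref{Eqn: inversion} it is holomorphic at $y^{-1}$ and $y^{-2}$, and then by \eqref{Eqn: period} at every point of $\Sigma$. Hence
	\[
		E(\z):=j(\z;q)\left(f_1(\z)-f_2(\z)\right)
	\]
	is holomorphic on $\C^\times$. By \eqref{Eqn: shift} and \eqref{Eqn: period}, it satisfies $E(q\z)=q^2\z^4E(\z)$. Lemma~\ref{Lem: Liouville} gives $E=0$.
\end{proof}

\begin{rmk*}
	We never compare the residues at $\z=1$. Their equality is \eqref{Eqn: Ramanujan}, which is thus forced by the other twenty poles in a period annulus.
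\end{rmk*}

\subsection{Proof of Theorem~\ref{Thm: first quotient}}

\begin{proof}
	By Theorem~\ref{Thm: product}, the first claim amounts to saying that $G(\z;q)$ is the generating function of admissible partitions. For $c\in\{\pm1,\pm2\}$, condition (i) shows that the parts of color $c$ contribute
	\[
		\prod_{a=1}^\infty T(\z^cq^a)=\frac{(\z^{5c}q^5;q^5)_\infty}{(\z^cq;q)_\infty}.
	\]
	The sum of all monomials in two variables $X$ and $Y$ that are not divisible by $XY$ is
	\begin{equation}\label{Eqn: forbidden pair}
		\frac{1-XY}{(1-X)(1-Y)}.
	\end{equation}
	Condition (ii) imposes this restriction with $X=\z^5q^a$ and $Y=\z^{-5}q^{4a}$ for each $a\in\N$. No colored part belongs to two of these pairs, and $XY=q^{5a}$. The colors $\pm5$ therefore contribute $(q^5;q^5)_\infty/(\z^{\pm5}q;q)_\infty$. The product of all of these contributions is $G(\z;q)$.

	For the second claim we may assume that $m\ge0$, since $G(\z^{-1};q)=G(\z;q)$. For an admissible partition of $n$ with weight $m$, the number $5n-m$ is the sum of $5a-c$ over its parts, where $a$ is the size and $c$ is the color of the part. Each summand is either $0$ or at least $3$. Thus $m=5n$ or $m\le5n-3$. Clearly also $V(0,1)=0$.

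	Conversely, let $(m,n)$ satisfy the stated conditions, and write $m=5b+c$ with $b\ge0$ and $|c|\le2$. If $c\neq0$, then $b\le n-1$, and we take $b$ ones of color $5$ together with the part $n-b$ of color $c$. If $c=0$ and $1\le b\le n$, then we take any partition of $n$ into $b$ parts of color $5$. If $m=0$ and $n\ge2$, then we take $n-1$ in color $1$ and $1$ in color $-1$. If $m=n=0$, then we take the empty partition. All of these partitions are admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: second quotient}}

\begin{proof}
	We have $\chi_5(\z^2)=\chi_5(\z)\Psi(\z)$ and $\z^{5n-1}-\z^{5n+4}=\chi_5(\z)(\z-\z^2)\z^{5n}$. Theorem~\ref{Thm: product} and \eqref{Eqn: modified} therefore give
	\begin{equation}\label{Eqn: start}
		\sum_{n=0}^\infty\frac{\crank^*_{5,n}(\z)}{\chi_5(\z)}q^n=\Psi(\z)G(\z;q)+\sum_{\varepsilon=\pm1}\frac{\z^\varepsilon-\z^{2\varepsilon}}{1-\z^{5\varepsilon}q}.
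	\end{equation}

	We first factor $G$ in a new way. The forbidden pairs $(a,b)$ in the definition of $\mathcal K$ have distinct first entries and distinct second entries, and their sums run once through the positive multiples of $5$. By \eqref{Eqn: forbidden pair},
	\[
		K(w;q)=\frac{(q^5,w^{\pm1}q^5;q^5)_\infty}{(w^{\pm1}q;q)_\infty}.
	\]
	In particular, $K(w^{-1};q)=K(w;q)$. Comparing with \eqref{Eqn: u and v}, we obtain
	\[
		G(\z;q)=K\left(\z^5;q\right)\prod_{i=1}^\infty\sum_{d=0}^\infty u_d(\z)q^{di}=K\left(\z^5;q\right)\sum_\lambda q^{|\lambda|}\prod_{i=1}^\infty u_{m_i(\lambda)}(\z),
	\]
	where $\lambda$ runs over all partitions.

	Now multiply by $\Psi(\z)$. For $\lambda\ne\emptyset$, we absorb $\Psi$ into the factor belonging to the smallest part of $\lambda$. Separating the partitions with no part, one part, and at least two parts yields
	\[
		\Psi(\z)G(\z;q)=\left(\Psi(\z)+v_1(\z)\frac q{1-q}+S(\z;q)\right)K\left(\z^5;q\right).
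	\]
	Here $\Psi(\z)=1+\sum_{\varepsilon}(\z^{2\varepsilon}-\z^\varepsilon)$, and $v_1(\z)=\sum_\varepsilon\z^\varepsilon(1+\z^{-5\varepsilon})$ by Lemma~\ref{Lem: blocks}. We insert this into \eqref{Eqn: start} and collect the terms carrying the factors $\z^{2\varepsilon}$ and $\z^\varepsilon$. The theorem is thereby reduced to the two identities
	\begin{align}
		K^+(w;q)&=K(w;q)-\frac1{1-wq},\notag\\
		L(w;q)&=\left(w^{-1}+1\right)\frac q{1-q}K(w;q)-K^+(w;q).\label{Eqn: L}
	\end{align}
	The first is the definition of $\mathcal K^+$.

	To prove \eqref{Eqn: L}, take two copies of $\mathcal K\times\N$. Give $(\alpha,\beta,i)$ the size $|\alpha|+|\beta|+i$, the weight $\#\alpha-\#\beta-1$ in the first copy, and the weight $\#\alpha-\#\beta$ in the second. The disjoint union of the two copies has generating function $(w^{-1}+1)\frac q{1-q}K(w;q)$. We map $\mathcal K^+$ into this union as follows.
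	\begin{enumerate}[leftmargin=*,label=\textnormal{(\alph*)}]
		\item If $\beta\ne\emptyset$, let $i$ be its largest part, and let $\beta'$ be $\beta$ with one copy of $i$ removed. Send $(\alpha,\beta)$ to $(\alpha,\beta',i)$ in the first copy.
		\item If $\beta=\emptyset$, then $\alpha$ has a largest part $a\ge2$, because the pairs $(1^n,\emptyset)$ were omitted. Let $\alpha'$ be $\alpha$ with one copy of $a$ replaced by $1$. Send $(\alpha,\emptyset)$ to $(\alpha',\emptyset,a-1)$ in the second copy.
	\end{enumerate}
	The pairs $(\alpha,\beta')$ and $(\alpha',\emptyset)$ lie in $\mathcal K$, and the map preserves size and weight. It is injective, since the third entry records the part that was removed or replaced.

	The image of (a) consists of the triples for which no part of $\beta$ exceeds $i$ and $(\alpha,\beta\cup\{i\})\in\mathcal K$. The image of (b) consists of the triples for which $\beta=\emptyset$, $5\nmid i+1$, and $\alpha$ contains a one and has no part exceeding $i+1$. The complement of the image is therefore $\mathcal L$, which proves \eqref{Eqn: L}.
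\end{proof}

\subsection{Proof of Theorem~\ref{Thm: colored}}

\begin{proof}
	We begin with divisibility. Let $\xi$ be a primitive $\ell$-th root of unity, and let $d<2\ell$ be odd. The integers $i$ with $|i|\le\frac{2\ell-d-1}2$ and those with $|i-\ell|\le\frac{d-1}2$ together form a run of $2\ell$ consecutive integers. Hence $E_{2\ell-d}(\xi)E_d(\xi)=(q^\ell;q^\ell)_\infty^2$. Similarly, $E_\ell(\xi)=(q^\ell;q^\ell)_\infty$. By \eqref{Eqn: colors}, it follows that
	\[
		\sum_{N=0}^\infty F_N(\xi)q^N=\frac1{E_{2\ell-3}(\xi)E_{2\ell-h+3}(\xi)E_\ell(\xi)^{t-4}}=\frac{E_3(\xi)E_{h-3}(\xi)}{(q^\ell;q^\ell)_\infty^t}.
	\]
	The denominator is a series in $q^\ell$, and $24N\equiv k\pmod\ell$ means that $\ell\mid24N+h$. For such $N$, Lemma~\ref{Lem: vanishing} gives $F_N(\xi)=0$. We may thus write $F_N(\z)=\chi_\ell(\z)\sum_mb_m\z^m$ with finitely many non-zero integers $b_m$.

	For positivity we use the classical $\mathfrak{sl}_2$ argument for unimodality (see \cite{Stanley}). Let the exponent of $\z$ record half of the $\mathfrak{sl}_2$-weight. The irreducible representation of odd dimension $d$ then has character $\chi_d$, and $U$ has character \eqref{Eqn: colors}. Choose a basis of $U$ consisting of weight vectors. The resulting monomial basis of $\mathcal F_N$ is indexed by the $k$-colored partitions of $N$, so $\mathcal F_N$ has character $F_N$. Only integer powers of $\z$ occur, so all irreducible summands have odd dimension. If $a_r$ of them have dimension $2r+1$, then
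	\[
		\sum_{r\ge0}a_r\chi_{2r+1}(\z)=\chi_\ell(\z)\sum_{m\in\Z}b_m\z^m.
	\]
	In particular, $b_{-m}=b_m$. We multiply by $\z^{\frac12}-\z^{-\frac12}$ and compare the coefficients of $\z^{m+\frac\ell2}$ for $m\ge0$. This gives $a_{m+\frac{\ell-1}2}=b_m-b_{m+\ell}$. Telescoping, as in \cite[Lemma 3.1]{BGRT}, we arrive at
	\[
		b_m=\sum_{i=0}^\infty a_{m+\frac{\ell-1}2+\ell i}.
	\]
	The right-hand side counts the summands of dimension $2m+(2i+1)\ell$ with $i\in\N_0$.
\end{proof}

\section{Examples and ideas for further work}\label{Section: examples}

\subsection{Examples}
Table~\ref{Table: examples} lists the crank counts and the two quotients in \eqref{Eqn: quotients} for the partitions of $9$ and $14$. We write $V^*(m,n)$ for the coefficient of $\z^m$ in $\crank^*_{5,n}(\z)/\chi_5(\z)$. All rows are symmetric under $m\mapsto-m$, and blank entries are zero.

\begin{table}[ht]
	\centering\small
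	\begin{tabular}{|c|ccccccccccccccc|}
		\hline
		$m$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
		$M(m,9)$&2&3&2&3&1&2&1&1&0&1&&&&&\\
		$V(m,1)$&0&1&1&0&0&1&&&&&&&&&\\
		$V^*(m,1)$&0&1&0&1&0&1&&&&&&&&&\\\hline
		$M(m,14)$&11&9&10&8&8&6&6&4&4&2&2&1&1&0&1\\
		$V(m,2)$&3&2&2&2&2&1&1&1&0&0&1&&&&\\
		$V^*(m,2)$&3&1&3&1&2&1&1&1&1&0&1&&&&\\\hline
	\end{tabular}
	\medskip
	\caption{Stanton's quotients for $n=1$ and $n=2$}
	\label{Table: examples}
\end{table}

There are six admissible partitions of $1$, one in each color. Accordingly, the thirty partitions of $9$ fall into six groups with cranks $c-4,c-2,c,c+2,c+4$, where $c\in\{\pm1,\pm2,\pm5\}$. The $27$ admissible partitions of $2$ are the six with a single part and the $21$ with two ones, in agreement with $p(14)=135$.

To illustrate Theorem~\ref{Thm: second quotient}, note that the coefficients of $q^2$ in $K$, $K^+$, $L$, and $S$ are
\[
	w^2+w+1+w^{-1}+w^{-2},\qquad w+1+w^{-1}+w^{-2},\qquad1+w^{-1},\qquad v_2(\z),
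\]
and that $S$ has no terms of lower degree. Adding up their contributions reproduces the last row of the table.

\subsection{Questions}
Several problems are suggested by these results.
\begin{enumerate}[leftmargin=*]
	\item By Theorem~\ref{Thm: first quotient}, there is a bijection between the partitions of $5n+4$ and the pairs $(i,\pi)$, with $|i|\le2$ and $\pi$ an admissible partition of $n$, under which the crank equals $2i$ plus the weight of $\pi$. Can one be described directly? Increasing $i$ by one would then raise the crank by exactly $2$.
	\item What do Stanton's quotients count for the crank modulo $7$ and $11$, and for the rank? Ramanujan's formula for the generating function of $p(7n+5)$ is a sum of two products, so one should not expect an analogue of \eqref{Eqn: main} with a single term.
	\item Is there a version of Theorem~\ref{Thm: colored} for $t\le3$ that holds in every degree?
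\end{enumerate}

\end{document}
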